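# Low moments of Sato–Tate and Hecke eigenvalue sums by optional stopping

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let the angles $\theta_p$ be independent with law $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. Let $X$ be the multiplicative function with $X(p^v)=\sin((v+1)\theta_p)/\sin\theta_p$. We give a short proof of the main theorem of Hamdan, Leung and Wong [HLW, Theorem 1.1].

**Theorem 1.** *Uniformly for large $x$ and $0\le q\le1$,*
$$\mathbb E\Big|\sum_{n\le x}X(n)\Big|^{2q}\ll\Big(\frac{x}{1+(1-q)\sqrt{\log\log x}}\Big)^q .$$

We also give a short proof of its arithmetic counterpart [HLW, Theorem 1.2]. Let $\mathbb E^h$ be the normalized harmonic average over an orthogonal basis of normalized Hecke eigenforms of even weight $k\ge2$ and large prime level $N$. Put $N_2=N/\log N$, and $N_k=N$ for $k\ge4$.

**Theorem 2.** *Uniformly for $1\le x\le N_k$ and $0\le q\le 1$, with $L=\min(x,N_k/x)$,*
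$$\mathbb E^h\Big|\sum_{n\le x}\lambda_f(n)\Big|^{2q}\ll_k\Big(\frac{x}{1+(1-q)\sqrt{\log\log 10L}}\Big)^q .$$

### Previous proofs

Harper proved the prototypes for Steinhaus and Rademacher functions [H1] and for Dirichlet characters [H2]. Gorodetsky and Wong [GW] shortened the Steinhaus upper bound by importing results on critical multiplicative chaos.

The proof of Theorem 1 in [HLW] uses Berry–Esseen and local density estimates, chaining, and a comparison of discretized paths with Gaussian paths. It then applies a ballot theorem of Arguin, Bourgade and Radziwiłł, with separate decompositions for small and large frequencies $t$. Their proof of Theorem 2 adapts Harper's conditioning by a partition of unity. It needs an asymptotic bilinear estimate and twisted moment bounds obtained from "Hecke $s$-norms".

These are the simplest proofs I know of. I have not been able to search for later work.

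### What is new

The statements are those of [HLW]. The proofs use none of the machinery just listed and no result on multiplicative chaos.

1. **One stopping time gives the barrier.** We stop the martingale formed by the Euler product integral itself. Jensen's inequality then gives a barrier at each $t$, up to an error with bounded fourth moment. No maximum over $t$ is estimated.
2. **The ballot estimate is elementary.** Lemma 3 tolerates such errors and is proved by optional stopping. Its bound is linear in the barrier height, so all $t\ne0$ are treated at once.
3. **Theorem 2 needs only the large sieve upper bound.** Hölder's inequality with one weight replaces the conditioning. Only squares of polynomials are transferred to the random model, so there are no off-diagonal errors to track.

Conditioning on small primes, Plancherel's theorem, tilting, and the use of a ballot estimate come from [H1]. Section 5 is a variant of the reduction in [GW]. Bounding a tilted path by the total mass is borrowed from the spine method for branching processes (see [S]). Lemma 6 is the "FT-mollification" of [DKN], and a related device appears in [H2].

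## 2. Preliminaries

Besides optional stopping, Doob's maximal inequality, Plancherel's theorem and Mertens' estimates, Theorem 1 uses three textbook facts.

* **Prime number theorem** [MV, Ch. 6]. For $v\ge1$, $\sum_{p\le e^v}1/p=\log v+c+O(v^{-2})$.
* **Upper bound sieve** [MV, Ch. 3]. For $y\ge 2$, an interval of length $H\ge y^2$ contains $O(H/\log y)$ integers with no prime factor below $y$.
* **Khintchine–Hoeffding inequality.** If the $\eta_i$ are independent and real, $|\eta_i|\le c_i$, and $r\ge2$, then
$$\Big\|\sum(\eta_i-\mathbb E\eta_i)\Big\|_r\ll\Big(r\sum c_i^2\Big)^{1/2}.\tag{1}$$

For $t\neq0$ put $b(t)=1+\big|\log|t|\big|$. Uniformly in $y$,
$$\sum_{p<y}\frac{\cos(2t\log p)}p\ll b(t).\tag{2}$$
Indeed, let $T=\max(|t|,1/|t|)$. The primes $p\le e^T$ contribute $O(1+\log T)$. By partial summation, the remaining primes, if any, contribute
$$\int_T^{\log y}\frac{\cos 2tv}{v}\,dv+O\Big(1+\frac{|t|}T\Big)\ll\frac1{|t|T}+1+\frac{|t|}T\ll1 .$$

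The functions $\sin((v+1)\theta)$ are orthogonal on $[0,\pi]$, so the $X(n)$ are orthonormal. Define
$$\ell_p(t)=\log\Big|\sum_{v\ge0}\frac{X(p^v)}{p^{v(1/2+it)}}\Big|^2=\sum_{r\ge1}\frac{4\cos(r\theta_p)\cos(rt\log p)}{r\,p^{r/2}}.\tag{3}$$
The expansion follows from $\sum_v X(p^v)z^v=(1-e^{i\theta_p}z)^{-1}(1-e^{-i\theta_p}z)^{-1}$. It shows that $\ell_p\ll p^{-1/2}$ and $\ell_p'\ll p^{-1/2}\log p$.

Orthonormality gives $\mathbb Ee^{\ell_p(t)}=(1-1/p)^{-1}$. Also $\mathbb E\cos r\theta_p$ equals $-\frac12$ for $r=2$ and vanishes for all other $r\ge1$. Hence
$$\mathbb E\ell_p(t)=-\frac{\cos(2t\log p)}p,\qquad \mathbb E\ell_p(t)^2=\frac{2+2\cos(2t\log p)}p+O(p^{-3/2}).\tag{4}$$

For $j\ge0$ let $y_j=2^{e^j}$, and let $\mathcal F_j$ be generated by the $\theta_p$ with $p<y_j$. Then $\sum_{p<y_j}1/p=j+O(1)$ and $\delta_j:=\prod_{p<y_j}(1-1/p)\asymp e^{-j}$. Set
$$\Lambda_j(t)=\sum_{p<y_j}\ell_p(t),\qquad M_j(t)=\delta_je^{\Lambda_j(t)},\qquad Z_j=\int_{\mathbb R}M_j\,d\nu,$$
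where $\nu$ is the probability measure $dt/(2\pi(\frac14+t^2))$. Each $M_j(t)$ is a product of independent factors of mean one. Thus $(Z_j)$ is a positive martingale with $Z_0=1$.

Throughout, $J$ is a large integer and
$$\Theta=\big(1+(1-q)\sqrt J\big)^{-q}.$$
Note that $e^{-qJ}\le\Theta$ and $e^{-(1-q)J}\le\Theta$.

## 3. A ballot lemma

**Lemma 3.** *Let $W_j=\xi_1+\dots+\xi_j$, where each $\xi_j$ is real, centred, $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$. Let $D_1,\dots,D_J\ge0$ be any random variables, and let $H\ge1$. Suppose that*
$$\mathbb E\xi_j^4,\ \mathbb ED_j^4\le C\quad(1\le j\le J),\qquad v_j:=\mathbb EW_j^2\ge j\quad(H\le j\le J).$$
*If a stopping time $\tau\in\{1,\dots,J\}$ satisfies $W_\tau\le H+D_\tau$, then $\mathbb P(\tau=J)\ll_C H/\sqrt J$.*

*Proof.* Put $\kappa=H+\mathbb E|W_\tau|$, which is finite. We first show that
$$\mathbb P(\tau\ge r)\ll\kappa/\sqrt r\qquad(1\le r\le J).\tag{5}$$
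We may assume that $r\ge H$ and that $r$ is large in terms of $C$, since otherwise (5) is trivial.

Let $\varphi_j=\mathbb Ee^{iW_j/\sqrt r}$. Taylor's theorem gives $\mathbb Ee^{i\xi_j/\sqrt r}=\exp\big(-\mathbb E\xi_j^2/(2r)+O(r^{-3/2})\big)$. So for $j\le r$,
$$1/\varphi_j=e^{v_j/(2r)}+O(r^{-1/2})\ll1 .$$
Stopping the martingale $e^{iW_j/\sqrt r}/\varphi_j$ at $\sigma=\min(\tau,r)$ gives
$$1=\mathbb E\frac{e^{iW_\sigma/\sqrt r}}{\varphi_\sigma}=\mathbb Ee^{v_\sigma/(2r)}+O\Big(\frac{1+\mathbb E|W_\sigma|}{\sqrt r}\Big).$$
Here $\mathbb Ee^{v_\sigma/(2r)}\ge1+\frac12\mathbb P(\tau\ge r)$, because $v_r\ge r$. Also $\mathbb E|W_\sigma|\le\mathbb E|W_\tau|$, because $|W_j|$ is a submartingale. This proves (5).

It remains to show that $\kappa\ll H$. By (5), $\mathbb E\tau^{4/9}\ll\sum_r r^{-5/9}\,\mathbb P(\tau\ge r)\ll\kappa$. Hölder's inequality, applied to $D_\tau=\tau^{1/3}\cdot\tau^{-1/3}D_\tau$, therefore gives
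$$\mathbb ED_\tau\le\big(\mathbb E\tau^{4/9}\big)^{3/4}\Big(\sum_jj^{-4/3}\,\mathbb ED_j^4\Big)^{1/4}\ll\kappa^{3/4}.$$
Since $\mathbb EW_\tau=0$, we have $\mathbb E|W_\tau|=2\,\mathbb E\max(W_\tau,0)\le2H+2\,\mathbb ED_\tau$. Thus $\kappa\le3H+O(\kappa^{3/4})$, and so $\kappa\ll H$. ∎

## 4. The Euler product integral

**Proposition 4.** *Uniformly for $0\le q\le1$, we have $\mathbb EZ_J^q\ll\Theta$.*

*Proof.* Let $Z_*=\max_{0\le j\le J}Z_j\ge1$. The main step is the estimate
$$\mathbb E\big[Z_J\mathbf 1_{Z_*\le e^A}\big]\ll\frac{A+1}{\sqrt J}\qquad(A\ge0).\tag{6}$$
The left side equals $\int\mathbb P_t(Z_*\le e^A)\,d\nu(t)$, where $d\mathbb P_t=M_J(t)\,d\mathbb P$. Fix $t\ne0$. All implied constants below are independent of $t$.

*The walk.* Under $\mathbb P_t$ the angles are still independent. For $p<y_J$, the law of $\theta_p$ is multiplied by
$$(1-1/p)e^{\ell_p(t)}=1+\ell_p(t)+O(1/p).$$
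By (4), the new mean and variance of $\ell_p(t)$ are
$$\frac{2+\cos(2t\log p)}p+O(p^{-3/2})\quad\text{and}\quad\frac{2+2\cos(2t\log p)}p+O(p^{-3/2}).$$
Put $W_j=\Lambda_j(t)-\mathbb E_t\Lambda_j(t)$. By (2),
$$\Lambda_j(t)=W_j+2j+O(b(t)),\qquad \mathbb E_tW_j^2=2j+O(b(t)).\tag{7}$$
By (1), the increments $\xi_j=W_j-W_{j-1}$ satisfy $\mathbb E_t\xi_j^4\ll1$.

*Local variation.* For $0\le h\le e^{-j}$ and $p<y_j$, the difference $\ell_p(t+h)-\ell_p(t)$ is $O(hp^{-1/2}\log p)$. By (4), its $\mathbb P$-mean is $O(hp^{-1}\log p)$. The same holds for its $\mathbb P_t$-mean, since the density of $\theta_p$ changes by a factor $1+O(p^{-1/2})$. Now
$$\sum_{p<y_j}\frac{h\log p}p\ll1,\qquad\sum_{p<y_j}\frac{h^2\log^2p}p\ll1 .$$
So (1) and Minkowski's inequality show that
$$\Delta_j:=e^j\int_0^{e^{-j}}|\Lambda_j(t+h)-\Lambda_j(t)|\,dh\qquad\text{satisfies}\qquad\mathbb E_t\Delta_j^4\ll1 .$$

*The barrier.* Restrict the integral defining $Z_j$ to $[t,t+e^{-j}]$ and apply Jensen's inequality:
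$$Z_j\gg\frac{e^{-2j}}{1+t^2}\cdot e^j\int_0^{e^{-j}}e^{\Lambda_j(t+h)}\,dh\ge\frac{\exp(\Lambda_j(t)-2j-\Delta_j)}{1+t^2}.$$
Together with (7), this gives
$$W_j\le\log Z_j+\Delta_j+O(b(t))\qquad(0\le j\le J).$$

Let $\tau$ be the first $j\in\{1,\dots,J\}$ with $Z_j>e^A$, and let $\tau=J$ if there is none. Then $Z_{\tau-1}\le e^A$, so
$$W_\tau\le H+D_\tau,\qquad\text{where } H=A+C_1b(t),\quad D_j=\Delta_{j-1}+|\xi_j|.$$
Here $C_1\ge1$ is an absolute constant, taken large enough that (7) also gives $\mathbb E_tW_j^2\ge j$ for $j\ge H$. Lemma 3, applied under $\mathbb P_t$, yields
$$\mathbb P_t(Z_*\le e^A)\le\mathbb P_t(\tau=J)\ll\frac{A+b(t)}{\sqrt J}.$$
Since $\int b\,d\nu<\infty$, this proves (6).

*Conclusion.* Let $0<q<1$ and $\varepsilon=(1-q)/2$. By (6),
$$\mathbb E[Z_JZ_*^{-\varepsilon}]=\int_0^\infty\varepsilon e^{-\varepsilon A}\,\mathbb E\big[Z_J\mathbf 1_{Z_*\le e^A}\big]\,dA\ll\frac1{(1-q)\sqrt J}.$$
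Doob's inequality $\mathbb P(Z_*\ge u)\le1/u$ gives $\mathbb EZ_*^{1/2}\le2$. By Hölder's inequality,
$$\mathbb EZ_J^q\le\big(\mathbb E[Z_JZ_*^{-\varepsilon}]\big)^q\big(\mathbb EZ_*^{q/2}\big)^{1-q}\ll\big((1-q)\sqrt J\big)^{-q}.$$
Combine this with $\mathbb EZ_J^q\le(\mathbb EZ_J)^q=1$, which also covers $q=0$ and $q=1$. ∎

## 5. Proof of Theorem 1

Write $y=y_J$ and $Z=Z_J$. Call an integer *smooth* if all its prime factors are below $y$, and *rough* if none is. Each $n$ factors uniquely as $am$ with $a$ smooth and $m$ rough. Split
$$\sum_{n\le x}X(n)=S_0+S_1,$$
where $S_0$ contains the terms with $m\le x^{3/4}$ and $S_1$ contains the rest.

**Lemma 5.** *If $\log x\ge(\log y)^2$, then $\mathbb ES_0^2\ll xe^{-J}$ and $\mathbb E[S_1^2\mid\mathcal F_J]\ll xZ$.*

*Proof.* By orthonormality, $\mathbb ES_0^2$ is the number of terms in $S_0$. With $\alpha=1/\log y$, this is at most
$$\sum_{m\le x^{3/4}}\ \sum_{a\text{ smooth}}\Big(\frac x{am}\Big)^{1-\alpha}\le\frac{x^{1-\alpha/4}}\alpha\prod_{p<y}(1-p^{\alpha-1})^{-1}\ll xy^{-1/4}(\log y)^{O(1)}\ll xe^{-J}.$$

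Next let $s(u)=\sum_{a\le u,\ a\text{ smooth}}X(a)$. The $X(m)$ with $m$ rough are orthonormal and independent of $\mathcal F_J$. Hence
$$\mathbb E[S_1^2\mid\mathcal F_J]=\sum_{\substack{x^{3/4}<m\le x\\ m\text{ rough}}}s(x/m)^2 .$$
Group the terms by $r=\lfloor x/m\rfloor\le x^{1/4}$, noting that $s(x/m)=s(r)$. For each $r$, the integers $m$ lie in an interval of length $x/(r(r+1))\ge\sqrt x/2\ge y^2$. The sieve therefore gives
$$\mathbb E[S_1^2\mid\mathcal F_J]\ll\frac x{\log y}\sum_{r\ge1}\frac{s(r)^2}{r(r+1)}=\frac x{\log y}\int_1^\infty s(u)^2\,\frac{du}{u^2}.$$
The Fourier transform of $v\mapsto s(e^v)e^{-v/2}$ is $(\frac12+it)^{-1}\sum_{a\text{ smooth}}X(a)a^{-1/2-it}$, where the series converges absolutely. By Plancherel's theorem, the last integral equals $Z/\delta_J\asymp Z\log y$. ∎

Take $J=\lfloor\frac12\log\log x\rfloor$, so that Lemma 5 applies. Jensen's inequality (conditional on $\mathcal F_J$ for $S_1$) and Proposition 4 give
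$$\mathbb E|S_0+S_1|^{2q}\ll x^qe^{-qJ}+x^q\,\mathbb EZ^q\ll x^q\Theta .$$
This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Implied constants may now depend on $k$. We use two classical facts about eigenforms.

* **Hecke relations** [I, Ch. 6]. On integers coprime to $N$, the function $\lambda_f$ is real and multiplicative, and $\lambda_f(p^{v+1})=\lambda_f(p)\lambda_f(p^v)-\lambda_f(p^{v-1})$.
* **Large sieve.** For all complex $a_n$,
$$\mathbb E^h\Big|\sum_{n\le N_k}a_n\lambda_f(n)\Big|^2\ll\sum_{n\le N_k}|a_n|^2.\tag{8}$$
For sums of length $M$, the large sieve constant is $O(1+M/N)$ when $k\ge4$ [I, Theorem 5.7], and $O(1+M\log(2M)/N)$ when $k=2$ [DFI, Theorem 1]. The normalization is harmless, since the harmonic weights have total mass $1+o(1)$ by Petersson's formula.

If $L$ is bounded, Theorem 2 follows from (8) and Jensen's inequality. So assume that $L$ is large, and take
$$J=\lfloor\tfrac1{50}\log\log L\rfloor .$$
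Since $x\ge L$, Lemma 5 applies.

### Transferring squares of polynomials

Say that a real polynomial in the variables $X_p=X(p)$ has *length at most $M$* if each of its monomials $\prod X_p^{v_p}$ satisfies $\prod p^{v_p}\le M$. Length is submultiplicative.

The $X(p^v)$ obey the Hecke recursion, so $X(p^v)$ is a monic polynomial of degree $v$ in $X_p$. The polynomials of length at most $M$ are therefore exactly the sums $Q=\sum_{n\le M}a_nX(n)$. If $M<N$, substituting $X_p=\lambda_f(p)$ turns $Q$ into $\sum a_n\lambda_f(n)$. This substitution is understood whenever we write $\mathbb E^h$.

By orthonormality, (8) gives
$$\mathbb E^hQ^2\ll\mathbb EQ^2\qquad\text{for every $Q$ of length less than }N_k.\tag{9}$$
In particular, $\mathbb E^h|S_0|^{2q}\ll(xe^{-J})^q\le x^q\Theta$. For any positive weight $Y$, Hölder's inequality gives
$$\mathbb E^h|S_1|^{2q}\le\big(\mathbb E^h[S_1^2Y^{q-1}]\big)^q\big(\mathbb E^hY^q\big)^{1-q}.$$
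It therefore suffices to find $Y$ such that
$$\mathbb E^hY^q\ll\Theta,\qquad\mathbb E^h[S_1^2Y^{q-1}]\ll x\Theta.\tag{10}$$
We take $Y$ to be an approximation to $Z$, prove (10) in the random model, and transfer it using (9).

### The weight

By (4), $(1-1/p)^2\,\mathbb Ee^{2\ell_p(t)}\le1+4/p+O(p^{-3/2})$. Hence $\mathbb EM_J(t)^2\ll e^{4J}$ uniformly in $t$, and $\|Z\|_2\ll e^{2J}$.

Let $d=\lceil e^{6J}\rceil$ and $\widehat Z=\frac1d\sum_{i\le d}M_J(t_i)$. If the points $t_i$ are sampled independently from $\nu$, the average value of $\mathbb E(\widehat Z-Z)^2$ is $O(e^{4J}/d)$. So we may fix $t_1,\dots,t_d$ with
$$\|\widehat Z-Z\|_2\ll e^{-J}.$$
Then $\mathbb E\widehat Z=1$, and $\mathbb E\widehat Z^q\le\mathbb EZ^q+\mathbb E|\widehat Z-Z|^q\ll\Theta$ by Proposition 4.

Keeping the terms $r=1,2$ of (3), put
$$V_i=\sum_{p<y}\Big(\frac{2X_p\cos(t_i\log p)}{\sqrt p}+\frac{(X_p^2-2)\cos(2t_i\log p)}p\Big).$$
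This is a polynomial of length at most $y^2$. Define
$$Y=\text{the point of }[e^{-J},e^J]\text{ nearest to }\ \frac{\delta_J}d\sum_{i\le d}e^{V_i}.$$
In the random model $V_i=\Lambda_J(t_i)+O(1)$, so $\min(\widehat Z,e^J)\ll Y\ll\widehat Z+e^{-J}$. Using also $Y\ge e^{-J}$, we get
$$ZY^{q-1}\ll\widehat Z^q+e^{-(1-q)J}\widehat Z+e^{(1-q)J}|Z-\widehat Z| .$$
Since $Y$ is $\mathcal F_J$-measurable, these bounds and Lemma 5 give
$$\mathbb EY^q\ll\Theta,\qquad\mathbb E[S_1^2Y^{q-1}]\ll x\,\mathbb E[ZY^{q-1}]\ll x\Theta.\tag{11}$$

### From (11) to (10)

**Lemma 6.** *Let $g:\mathbb R^d\to[-1,1]$ satisfy $|g(u)-g(v)|\le\sum_i|u_i-v_i|$, and let $K\ge2$ be even. There is a real polynomial $P$ of degree less than $K$ such that, with $C_2$ an absolute constant,*
$$|g(v)-P(v)|\le\frac{C_2}d+\frac{d^{3K-1}}{K!}\sum_{i\le d}v_i^K\qquad(v\in\mathbb R^d).$$

*Proof.* Fix a real Schwartz function $\psi$ with $\|\psi\|_2=1$ whose Fourier transform $\int\psi(u)e^{-iu\omega}du$ is supported in $[-\frac12,\frac12]$. By Plancherel's theorem, $\|\psi^{(r)}\|_2\le2^{-r}$. By the Leibniz rule and Cauchy–Schwarz, the probability density $\phi=\psi^2$ satisfies $\|\phi^{(r)}\|_1\le1$ for all $r$.

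Let $\tilde g$ be the convolution of $g$ with $\prod_{i\le d}d^2\phi(d^2v_i)$. The Lipschitz condition gives $|g-\tilde g|\le d^{-1}\int|u|\phi(u)\,du$. Every partial derivative of $\tilde g$ of order $K$ is bounded by $d^{2K}$. So the Taylor polynomial $P$ of $\tilde g$ at $0$ of degree $K-1$ satisfies
$$|\tilde g(v)-P(v)|\le\frac{d^{2K}}{K!}\Big(\sum_i|v_i|\Big)^K\le\frac{d^{3K-1}}{K!}\sum_iv_i^K.\qquad∎$$

Let $(T,G)$ be either $(1,\,Y^{q/2})$ or $(S_1/\sqrt x,\,Y^{(q-1)/2})$. As a function of $(V_1,\dots,V_d)$, $\log Y$ is $1$-Lipschitz and takes values in $[-J,J]$. So Lemma 6 applies to $e^{-J}G$.

Take $K=2d^8$. We obtain a polynomial $P$ in the $X_p$ such that, for all real values of these variables,
$$|G-P|\le R:=e^J\Big(\frac{C_2}d+\frac{d^{3K-1}}{K!}\sum_{i\le d}V_i^K\Big).\tag{12}$$
Both $P$ and $R$ have length at most $y^{2K}$. This is less than $L$, because $K\log y\ll e^{49J}\le(\log L)^{49/50}$. Hence $TP$ and $TR$ have length less than $xL\le N_k$.

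The polynomial $R$ is small in the random model. By (1) and (4), $\|V_i\|_{4K}\ll J\sqrt K$. Since $K!\ge(K/e)^K$, there is an absolute constant $C_3$ such that
$$\|R\|_4\le e^J\Big(\frac{C_2}d+\Big(\frac{C_3Jd^3}{\sqrt K}\Big)^K\Big)\ll e^{-5J}.$$
For both choices of $T$, Lemma 5 gives $\mathbb E[T^2\mid\mathcal F_J]\ll1+Z$. As $R$ is $\mathcal F_J$-measurable,
$$\mathbb E(TR)^2\ll\|1+Z\|_2\,\|R\|_4^2\ll e^{-8J}.$$

Now apply (12), then (9), then (12) again, and finally (11):
$$\begin{aligned}\mathbb E^h(TG)^2&\ll\mathbb E^h(TP)^2+\mathbb E^h(TR)^2\\&\ll\mathbb E(TP)^2+\mathbb E(TR)^2\\&\ll\mathbb E(TG)^2+\mathbb E(TR)^2\ll\Theta .\end{aligned}$$
The two choices of $(T,G)$ give the two bounds in (10). Since $J\asymp\log\log10L$, Theorem 2 follows. ∎

## References

* [DFI] W. Duke, J. Friedlander, H. Iwaniec, *Bounds for automorphic L-functions. II*, Invent. Math. 115 (1994).
* [DKN] I. Diakonikolas, D. Kane, J. Nelson, *Bounded independence fools degree-2 threshold functions*, FOCS 2010.
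* [GW] O. Gorodetsky, M. D. Wong, *A short proof of Helson's conjecture*, Bull. London Math. Soc. (2025).
* [H1] A. J. Harper, *Moments of random multiplicative functions, I*, Forum Math. Pi 8 (2020).
* [H2] A. J. Harper, *The typical size of character and zeta sums is $o(\sqrt x)$*, arXiv (2023).
* [HLW] J. Hamdan, S.-K. Leung, M. D. Wong, *Low moments of Hecke eigenvalue sums*, arXiv (2026).
* [I] H. Iwaniec, *Topics in Classical Automorphic Forms*, AMS, 1997.
* [MV] H. L. Montgomery, R. C. Vaughan, *Multiplicative Number Theory I*, Cambridge University Press, 2007.
* [S] Z. Shi, *Branching Random Walks*, Lecture Notes in Math. 2151, Springer, 2015.
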